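\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\To}{\Rightarrow}
\newcommand{\sm}{\setminus}

\title{Short proofs for powers of paths and cycles in tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gir\~ao, Kor\'andi and Scott proved that every tournament can be partitioned into $2^{O(k)}$ $k$-th powers of paths. We give a short, self-contained proof by a single greedy procedure. The same tools give a short proof of their second theorem, that a tournament far from transitive contains the $k$-th power of a long cycle. Both proofs improve the original constants.
\end{abstract}

\section{Introduction}

A sequence $v_1,\dots,v_s$ of distinct vertices in a tournament forms the \emph{$k$-th power of a path} if $v_i\to v_j$ whenever $0<j-i\le k$. We allow $s=1$. The $k$-th power of a cycle is defined in the same way with cyclic indices. An $n$-vertex tournament is \emph{$\eps$-intransitive} if every ordering of its vertices has at least $\eps n^2$ backward edges.

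Dragani\'c et al.~\cite{D} proved that every $n$-vertex tournament contains the $k$-th power of a path on $n/2^{O(k)}$ vertices. Gir\~ao, Kor\'andi and Scott~\cite{GKS} strengthened this by partitioning every tournament into at most $2^{10^5k}$ $k$-th powers of paths. They also proved that, for $0<\eps<1/4$, every $\eps$-intransitive tournament on $n\ge\eps^{-10^5k}$ vertices contains the $k$-th power of a cycle of length at least $\eps n/1500$. As they show, both results are tight up to the numerical constants. We know of no other proofs of these results. We prove them in the following form, for every integer $k\ge1$.

\begin{theorem}\label{thm:part}
The vertex set of every tournament can be partitioned into at most $2^{10^4k}$ $k$-th powers of paths.
\end{theorem}

\begin{theorem}\label{thm:cyc}
Let $0<\eps<1/4$. Every $\eps$-intransitive tournament on $n\ge\eps^{-150k}$ vertices contains the $k$-th power of a cycle of length at least $\eps n/150$.
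\end{theorem}

\paragraph{What is new.}
The contribution is the simplicity of the proofs, and we have not optimised the constants. The proof of the partition theorem in~\cite{GKS} builds cyclic absorbing gadgets, using the theorem of~\cite{D} and a three-case connecting lemma. It removes a maximal family of gadgets and joins them up. It then analyses the gadget-free remainder and covers it in two further stages.

We need no gadgets and no such dichotomy, and we do not use the theorem of~\cite{D}. We cut a median order into blocks of $m$ vertices and repeatedly run a path power along it, using $O(k)$ vertices of each block. There is room to do this $\Omega(m/k)$ times. Each path power is steered so that, in every block, a transitive set of leftover vertices can be inserted into it. Until very few vertices remain these sets have size $\Omega(\log m)$, so $O(m/\log m)$ rounds suffice. For $m=2^{Ck}$ with $C$ large, there is room for that many rounds. The steering rests on two short counts (Lemma~\ref{lem:count}).

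For Theorem~\ref{thm:cyc}, one averaging argument replaces the density increment and the two levels of intervals in~\cite{GKS}.

\paragraph{Credit.}
Median orders were used for embedding by Havet and Thomass\'e~\cite{HT}, and growing a chain of transitive sets along one is the method of~\cite{D}. Moving a whole set within a median order, and finding transitive sets by dependent random choice (see~\cite{FS}), both appear in~\cite{GKS}. The matching trick at the end of Lemma~\ref{lem:round} is borrowed from Nikiforov~\cite{N}. Letting connections take vertices from other pieces of a cover also appears in~\cite{DMS}.

\section{Tools}

Write $N^+(v)$ for the out-neighbourhood of $v$, and $X\To Y$ if $x\to y$ for all $x\in X$ and $y\in Y$. A set is \emph{transitive} if it induces a transitive tournament. Any $2^{s-1}$ vertices contain a transitive $s$-set: take a vertex of largest out-degree and recurse in its out-neighbourhood.

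Fix a \emph{median order} $<$ of the tournament, that is, an ordering with as many forward edges as possible. Intervals refer to this order, and $X<Y$ means that all of $X$ precedes all of $Y$. We use just one property of the order.
\begin{itemize}
\item[(H)] If $I$ is an interval and $S\subseteq I$, then at least half of the pairs $x<y$ with $x\in I\sm S$ and $y\in S$ satisfy $x\to y$.
\end{itemize}
Indeed, moving $S$ to the front of $I$ reverses exactly these pairs. Taking $S$ to be all but the first vertex of $I$, or just the last vertex, gives a familiar special case.
\begin{itemize}
\item[(D)] The first vertex of an interval dominates at least half of its other vertices. The last vertex is dominated by at least half of the others.
\end{itemize}
Say that an edge $x\to y$ \emph{bypasses} a vertex $u$ if $x\to u\to y$.

\begin{lemma}\label{lem:count}
Let $I$ be an interval.
\begin{itemize}
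\item[(a)] If $u\in I$ has $s\ge2$ vertices of $I$ before it and $t$ after it, then at least $(s-2)t/8$ edges inside $I$ bypass $u$.
\item[(b)] If $p\in I$ precedes all of $Z\subseteq I$, then there are at least $|Z|(|Z|-2)/8$ paths $p\to x\to z$ with $x\in I$ and $z\in Z$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By (D), within $I$ the vertex $u$ has $a\ge s/2$ earlier in-neighbours and $b\ge t/2$ later out-neighbours. By (H) with $S=N^+(u)\cap I$, at least $(a+1)b/2$ forward edges go from $I\sm S$ to $S$. Exactly $b$ of them start at $u$. The others, at least $(a-1)b/2$ in number, bypass $u$.

(b) Let $Z^+=Z\cap N^+(p)$ and $Z^-=Z\sm Z^+$ have sizes $a$ and $b$. The edges inside $Z^+$ give $\binom a2$ paths ending in $Z^+$.

Let $\Pi$ be the set of pairs $(x,z)$ with $p<x<z$ and $z\in Z^-$. Let $\Pi'$ consist of those with $x\notin Z^-$, so that $|\Pi'|=|\Pi|-\binom b2$. By (D), at least $|\Pi|/2$ pairs of $\Pi$ have $p\to x$, and these all lie in $\Pi'$. By (H), applied to $Z^-$ in the part of $I$ after $p$, at most $|\Pi'|/2$ pairs of $\Pi'$ have $z\to x$. So at least $\frac12\binom b2$ paths end in $Z^-$. The total is at least
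\[
\frac12\binom a2+\frac12\binom b2\ \ge\ \frac{(a+b)(a+b-2)}8. \qedhere
\]
\end{proof}

The next two lemmas involve an integer $\ell\ge k$ and a real $0<\alpha\le1$, which we choose separately for each theorem. Put
\[
\delta=\alpha^2/400,\qquad M=\lceil(2/\delta)^\ell\rceil .
\]

\begin{lemma}[One step]\label{lem:step}
Let $I$ and $P$ be vertex sets with $|I|\ge M^2$ and $|P|\ge M$. For each $p\in P$, let $S_p\subseteq N^+(p)\cap I$ have size at least $\delta|I|$. Then there is a transitive $\ell$-set $Y\subseteq P$ with $|\bigcap_{p\in Y}S_p|\ge M$.
\end{lemma}

\begin{proof}
We may assume $|P|=M$. Call an $\ell$-set $Y\subseteq P$ \emph{bad} if $|\bigcap_{p\in Y}S_p|<M$. Sample $\ell$ vertices of $I$ uniformly and independently, and let $Q$ be the set of $p\in P$ for which $S_p$ contains them all. Then $\mathbb E|Q|\ge\delta^\ell M\ge2^\ell$, while the expected number of bad subsets of $Q$ is at most $M^\ell(M/|I|)^\ell\le1$. So for some sample, deleting a vertex from each bad subset of $Q$ leaves at least $2^\ell-1\ge2^{\ell-1}$ vertices. Take a transitive $\ell$-set among them.
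\end{proof}

\begin{lemma}[Steering]\label{lem:steer}
Let $I$ be an interval with $|I|\ge M^2$, and let $P,Z,F\subseteq I$ satisfy
\[
P<Z,\qquad |P|\ge M,\qquad |Z|\ge\alpha|I|,\qquad |F|\le\alpha|I|/10 .
\]
Then there are transitive $\ell$-sets $Y\subseteq P$ and $Y'\subseteq I\sm F$, and a set $P'\subseteq Z\sm F$ with $|P'|\ge M$, such that $Y\To Y'\To P'$.
\end{lemma}

\begin{proof}
Put $q=|Z\sm F|\ge0.9\alpha|I|$. Let $G$ be the set of vertices of $I\sm F$ with at least $\delta|I|$ out-neighbours in $Z\sm F$. Fix $p\in P$ and consider the paths $p\to x\to z$ with $x\in I$ and $z\in Z\sm F$. Each $x$ is the middle vertex of at most $q$ of them, and at most $\delta|I|^2$ of them have $x\notin F\cup G$. Hence Lemma~\ref{lem:count}(b) gives
\[
|N^+(p)\cap G|\ \ge\ \frac{q-2}8-|F|-\frac{\delta|I|^2}{q}
\ \ge\ \Bigl(\frac9{80}-\frac1{10}-\frac1{360}\Bigr)\alpha|I|-\frac14
\ \ge\ 2\delta|I|-\frac14\ \ge\ \delta|I| .
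\]
Lemma~\ref{lem:step} now gives $Y\subseteq P$ with at least $M$ common out-neighbours in $G$. Apply it again to these out-neighbours, with $S_x=N^+(x)\cap(Z\sm F)$, to get $Y'$ and $P'$.
\end{proof}

\paragraph{Chains.}
A \emph{chain} is a sequence $Y_1\To\dots\To Y_s$ of disjoint transitive sets, each of size at least $k$. A \emph{tip} for it is a set $P$ of at least $M$ vertices outside the chain with $Y_s\To P$. (The last condition is void for the empty chain.) The two lemmas extend a chain with tip $P$ as follows.
\begin{itemize}
\item If the sets $S_p$ avoid the chain, Lemma~\ref{lem:step} appends $Y$ and gives the new tip $\bigcap_{p\in Y}S_p$.
\item If $F$ contains all chain vertices in $I$, Lemma~\ref{lem:steer} appends $Y,Y'$ and gives the new tip $P'$. These three sets are disjoint because a tournament has no loops or $2$-cycles.
\end{itemize}

A \emph{junction} of a chain is a pair $(Y_i,Y_{i+1})$. It \emph{accepts} a vertex $u$ if $Y_i\To\{u\}\To Y_{i+1}$. Suppose each junction is given a possibly empty transitive set $X_i$ of vertices that it accepts, and these sets are disjoint from each other and from the chain. Then
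\begin{equation}\label{eq:insert}
Y_1,\,X_1,\,Y_2,\,X_2,\,\dots,\,Y_s\quad\text{is the $k$-th power of a path,}
\end{equation}
where each set is listed in its transitive order. Indeed, two vertices at distance at most $k$ in this list cannot have a whole $Y_j$ strictly between them. So they lie in a common set $Y_i\cup X_i\cup Y_{i+1}$, where all edges point along the list.

\section{Partitions into powers of paths}

In this section take
\[
\ell=100k,\qquad \alpha=1/120,\qquad m=2^{9000k}.
\]
Since $2/\delta<2^{24}$, we have $M^2\le2^{4800k}\le m$. The next lemma is one round of the greedy procedure.

\begin{lemma}\label{lem:round}
Let $W_0<\dots<W_s$ be consecutive intervals of $3m$ vertices each, with $s\ge1$. For $1\le i\le s$, let $U_i$ be a subset of the middle third of $W_i$. Let $F$ be a set with at most $m/220$ vertices in each $W_{i-1}\cup W_i$. Then $(W_0\cup\dots\cup W_s)\sm F$ contains a chain with at most $4k$ vertices in each $W_i$, and with distinct junctions $J_1,\dots,J_s$ such that $J_i$ accepts at least $2^{-\ell}|U_i|$ vertices of $U_i$.
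\end{lemma}

\begin{proof}
\emph{Heavy edges.}
For $i\ge1$, call an edge inside $W_i$ \emph{heavy} if it bypasses at least $|U_i|/100$ vertices of $U_i$. There are at most $9m^2/2$ edges inside $W_i$. By Lemma~\ref{lem:count}(a), each $u\in U_i$ is bypassed by at least $(m-2)(2m-1)/8\ge m^2/4-m$ of them. By double counting, the number of heavy edges in $W_i$ is at least
\[
\frac{m^2}4-m-\frac{9m^2}{200}\ \ge\ \frac{m^2}5 .
\]
(If $U_i$ is empty, every edge is heavy.) Let $Z_i$ be the set of vertices of $W_i$ with at least $m/100$ heavy out-edges. Then $m^2/5\le3m|Z_i|+3m^2/100$, so $|Z_i|\ge m/20$.

\medskip
\emph{Building a chain of $\ell$-sets.}
Start with the empty chain and the tip $W_0\sm F$. For $i=1,\dots,s$, stage $i$ begins with a tip in $W_{i-1}\sm F$ and appends three sets inside $I=W_{i-1}\cup W_i$. Note that $\alpha|I|=m/20$.

At most $m/220+3\ell\le m/200$ vertices of $I$ lie in $F$ or on the chain so far. Avoiding these, Lemma~\ref{lem:steer} appends two sets and gives a tip in $Z_i\sm F$. Each vertex of this tip sends heavy edges to at least $m/100-m/200-2\ell\ge\delta|I|$ vertices outside $F$ and the chain. So Lemma~\ref{lem:step} appends a third set $C_i\subseteq W_i$ and gives a tip in $W_i\sm F$, with all edges from $C_i$ to the tip heavy. This ends stage $i$. After stage $s$, append a transitive $\ell$-subset of the last tip.

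Let $D_i$ be the set that follows $C_i$ in the chain. It lies in the tip left by stage $i$, so all edges from $C_i$ to $D_i$ are heavy. Only $C_i$, $D_i$, the set before $C_i$ and the set after $D_i$ can meet $W_i$, and only the first two sets can meet $W_0$.

\medskip
\emph{Shrinking to $k$-sets.}
Fix a perfect matching from $C_i$ to $D_i$. For $u\in U_i$, let $d(u)$ count the matching edges that bypass $u$. These $\ell$ edges are heavy, so $\sum_u d(u)\ge\ell|U_i|/100=k|U_i|$. Therefore
\[
\sum_{u\in U_i}\binom{d(u)}k\ \ge\ \sum_{u\in U_i}\bigl(d(u)-k+1\bigr)\ \ge\ |U_i| .
\]
The matching has at most $2^\ell$ subsets, so there are $k$ matching edges and at least $2^{-\ell}|U_i|$ vertices of $U_i$ bypassed by all $k$ of them. Shrink $C_i$ and $D_i$ to the ends of these edges and put $J_i=(C_i,D_i)$. Different indices $i$ involve different sets, so we can do this for every $i$. Shrink each remaining set of the chain to an arbitrary $k$-subset.
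\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:part}]
We find a partition into at most $8m\le2^{10^4k}$ parts. We may assume there are more than $8m$ vertices. Cut the median order into blocks $A_1<\dots<A_t$ of size $m$, followed by fewer than $m$ further vertices. The \emph{windows} $A_{j-1}\cup A_j\cup A_{j+1}$, for $2\le j\le t-1$, form three families of consecutive intervals according to $j\bmod 3$. Each of $A_5,\dots,A_{t-1}$ is the middle third of a window that is not the first in its family.

Let $r=\lfloor m/(8000k)\rfloor$. We perform $3r$ rounds, $r$ for each family. Each round builds one chain and \emph{assigns} some vertices to its junctions. In a round, apply Lemma~\ref{lem:round} to the chosen family, with $U_i$ the set of unassigned vertices in the middle block of $W_i$, and with $F$ the union of the earlier chains. Then, for each $i$, assign to $J_i$ a largest transitive set of vertices of $U_i$ that it accepts. A vertex may be assigned and also lie on a chain; we resolve this at the end.

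The lemma applies in every round. Indeed, an interval of $6m$ vertices meets at most three windows of any family, so it contains at most $12k$ vertices of each chain. Hence it contains at most $36kr\le m/220$ vertices of $F$.

We claim that every vertex of $A_j$ is assigned when $5\le j\le t-1$. Put $K=8500k$, and consider the $r$ rounds in which $A_j$ is a middle block. While $A_j$ has at least $2^{K+\ell}$ unassigned vertices, its junction accepts at least $2^K$ of them, so the round assigns at least $K$. After that, each round assigns at least one vertex until none is left. The claim follows, since the number of rounds needed is at most
\[
\frac mK+2^{K+\ell}\ =\ \frac{2^{9000k}}{8500k}+2^{8600k}\ \le\ r .
\]

Finally, delete from each assigned set all vertices that lie on any chain. What remains is still transitive and is still accepted by its junction. By~\eqref{eq:insert}, we obtain $3r$ disjoint $k$-th powers of paths that cover $A_5\cup\dots\cup A_{t-1}$. Fewer than $6m$ vertices are uncovered, and we take them as one-vertex paths. This gives at most $3r+6m\le8m$ parts.
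\end{proof}

\section{Powers of long cycles}

\begin{proof}[Proof of Theorem~\ref{thm:cyc}]
Take $\ell=6k$ and $\alpha=\eps/12$, and let $I$ be the whole vertex set. As $\eps<1/4$, we have $2/\delta=115200\,\eps^{-2}\le\eps^{-11}/2$. Hence
\[
800^\ell\le M\le\eps^{-66k}\qquad\text{and}\qquad \eps n\ge M^2\ge600\ell .
\]

\emph{A cut with many backward edges.}
Call a pair of vertices $c<v$ \emph{good} if $v$ has at least $\eps n/2$ out-neighbours $x\le c$. If $v$ has $b(v)$ earlier out-neighbours, then at least $b(v)-\eps n/2$ of them form a good pair with $v$. Since $\sum_v b(v)\ge\eps n^2$, there are at least $\eps n^2/2$ good pairs, and some $c$ is the first vertex of at least $\eps n/2$ of them. Put $L=\{x:x\le c\}$. We have found a set $B$ with $L<B$ and $|B|\ge\eps n/2$, in which every vertex has at least $\eps n/2$ out-neighbours in $L$.

\medskip
\emph{The first set.}
Any $s$ vertices span a tournament of average in-degree $(s-1)/2$. So at least $|B|/3-1\ge M$ vertices of $B$ have at least $|B|/3$ in-neighbours in $B$. Applying Lemma~\ref{lem:step} to them, with $S_v=N^+(v)\cap L$, gives a one-set chain $Y_1$ with a tip in $L$. Let $Z$ be the set of vertices of $B$ with at least $k$ out-neighbours in $Y_1$. Counting edges from $B$ to $Y_1$ gives $2k|B|\le6k|Z|+k|B|$, so $|Z|\ge|B|/6\ge\alpha n$.

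\medskip
\emph{Going back and forth.}
Suppose the chain has a tip in $L$ and at most $\alpha n/10=\eps n/120$ vertices, as it does initially. Since $L<Z$, Lemma~\ref{lem:steer}, with $F$ the vertex set of the chain, extends it to a chain with a tip in $Z$. If the chain now has at least $\eps n/150$ vertices, stop. Otherwise each vertex of the tip has at least $\eps n/2-\eps n/150\ge\delta n$ out-neighbours in $L$ outside the chain. Lemma~\ref{lem:step} then gives a chain with a tip in $L$ and at most $\eps n/150+\ell\le\eps n/120$ vertices, and we repeat.

\medskip
\emph{Closing the cycle.}
We end with a chain $Y_1\To\dots\To Y_s$ on at least $\eps n/150$ vertices and a tip of at least $M\ge4^\ell$ vertices of $Z$. Each vertex of the tip dominates a $k$-subset of $Y_1$, so at least $2^\ell$ of them dominate the same $k$-subset $Y_1'$. Choose a transitive $\ell$-set $Y$ among these. Then
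\[
Y_1'\To Y_2\To\dots\To Y_s\To Y\To Y_1'
\]
gives the $k$-th power of a cycle of length at least $\eps n/150$.
\end{proof}

\end{document}
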